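# The Jörgens–Calabi–Pogorelov theorem in a half space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all convex solutions of $\det D^2u=x_n^\alpha$ in a half space with quadratic boundary values, in every dimension, for every $\alpha>-2$, and with no growth assumption. They form an explicit family of dimension $n(n+1)/2$. We also show that a solution of $\det D^2u=1$ outside a bounded subset of the half space, with the same boundary values, converges at infinity to one member of this family, and we find the sharp rate.

## 1. Introduction

Let $n\ge2$, $m=n-1$ and $\mathbb H=\{(x,t):x\in\mathbb R^m,\ t>0\}$. We study convex Aleksandrov solutions $u\in C(\overline{\mathbb H})$ of
$$
\det D^2u=t^\alpha\ \text{ in }\mathbb H,\qquad u(x,0)=\tfrac12|x|^2. \tag{1}
$$

By the theorem of Jörgens, Calabi and Pogorelov, every convex solution of $\det D^2u=1$ in $\mathbb R^n$ is quadratic. Caffarelli and Li [CL] showed that solutions outside a bounded set are asymptotic to quadratics, up to a logarithm if $n=2$. Neither theorem needs a growth assumption. In the half space there are non-quadratic solutions, and the best known results are as follows.

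* Savin [S2, S3] proved that for $\alpha\ge0$ a solution of (1) with $u=O(|(x,t)|^{3+\alpha-\varepsilon})$ is unique up to a shear and the addition of $ct$. He gave an example showing that the growth condition is needed. Savin and Zhang [SZ] treated $-1<\alpha<0$ under growth conditions.
* For $n=2$ all solutions are known: see [F] for $\alpha=0$ and Wang–Zhou [WZ] for $\alpha>-2$. The proofs use that the partial Legendre transform makes the equation linear, which fails for $n\geq 3$.
* Jia, Li and Li [JLL] proved the half-space version of the Caffarelli–Li theorem under two-sided quadratic growth. Ma and Jia later worked under the bound $O(|(x,t)|^{3-\varepsilon})$; see the survey of results in [LLMZ, §1.1].

We remove the growth assumptions in all dimensions. For a symmetric $m\times m$ matrix $B\ge0$, $b\in\mathbb R^m$ and $c\in\mathbb R$, put
$$
U_{B,b,c}(x,t)=\tfrac12(x-tb)\cdot(I+tB)^{-1}(x-tb)+ct+\gamma_B(t),
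$$
where $\gamma_B''=t^\alpha\det(I+tB)$ and $\gamma_B(0)=\gamma_B(1)=0$.

**Theorem 1.** *Let $n\ge2$ and $\alpha>-2$. The convex solutions of (1) are exactly the functions $U_{B,b,c}$.*

For $\alpha\le-2$ there are no solutions (Remark 9). If $\alpha=0$, every solution grows along the $t$-axis like $t^{k+2}$, where $k=\operatorname{rank}B\in\{0,\dots,n-1\}$.

For the second theorem let $\alpha=0$. Given $B$ of rank $k$, write $p=p'+p''$ with $p'\in\operatorname{ran}B$ and $p''\in\ker B$, and set
$$
\rho(p,t)=t+|p'|^{2/(k+1)}+|p''|^{2/(k+2)}.
$$

**Theorem 2.** *(a) Let $u\in C(\overline{\mathbb H})$ be convex, with $u(x,0)=\frac12|x|^2$ and $\det D^2u=1$ outside a bounded set. There is a unique $U=U_{B,b,c}$ such that $u-U$ is bounded. Moreover, as $|(x,t)|\to\infty$,*
$$
u-U=O\!\left(\frac{t}{\rho(p,t)^{\,n+k(n-2)/2}}\right),\qquad p=(I+tB)^{-1}(x-tb). \tag{2}
$$

*(b) Let $f\ge0$ be bounded, measurable and equal to $1$ outside a bounded set. Each $U_{B,b,c}$ arises in this way from exactly one solution of $\det D^2u=f$.*

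*(c) If in (b) $f\ge1$ and $f>1$ on a set of positive measure, then $O$ cannot be replaced by $o$ in (2).*

The case $B=0$ of (2) is the Poisson kernel rate of [JLL].

**Method.** Let $M$ be the tangential Hessian of the partial Legendre transform of $u$. The main step is the estimate
$$
c\,\frac tT\,M(p,T)\le M(p,t)\le I+C\,\frac tT\,M(p,T),\qquad 0<t\le T,
$$
with universal constants. The lower bound is a Pogorelov-type estimate. The upper bound comes from a change of variables in which the equation is concave; this was suggested by Savin's estimates for level sets [S1, S3]. Letting $T\to\infty$ gives $M\simeq I+tB$, and a maximum principle at infinity improves this to equality. No boundary regularity theory is used.

**Standard facts.** We use the comparison principle, the stability of Aleksandrov solutions, and their equivalence with viscosity solutions for positive continuous right-hand sides. We also use the following; see [F, G].

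* **(F1)** If $\det D^2w\ge\lambda$ in a bounded convex domain $\Omega$, then $\lambda|\Omega|^2\le C(n)(\operatorname{osc}_\Omega w)^n$.
* **(F2)** (Caffarelli [C].) Suppose $\det D^2w$ is bounded between positive constants near $X$. Then $X$ is not an extreme point of the contact set of $w$ with a supporting plane, unless this set is $\{X\}$.
* **(F3)** Let $\Omega$ be convex, lying between balls of radii $1/K$ and $K$. Let $w$ be constant on $\partial\Omega$, with $\det D^2w=f\ge1/K$ and $f\in C^\infty(\overline\Omega)$. Then the minimum point of $w$ has distance at least $c$ from $\partial\Omega$, and $w$ is smooth in $\Omega$. On compact subsets, $(D^2w)^{-1}$ and all derivatives of $w$ are bounded. The constants depend only on $n$, $K$, the norms of $f$ and the distance to $\partial\Omega$.
* **(F4)** (See [H].) In a bounded convex domain the Dirichlet problem with a finite measure is solvable if the boundary values extend to a continuous convex function.

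In Sections 2–5, $c$ and $C$ denote positive constants depending only on $n$ and $\alpha$, unless stated otherwise. We write $a\simeq b$ for $cb\le a\le Cb$, and put $\kappa=2+\alpha>0$.

## 2. The partial Legendre transform

To allow rescaling, we consider convex solutions of $\det D^2u=t^\alpha$ with $u(x,0)=\frac12x\cdot A^{-1}x$, where $A$ is any positive definite matrix.

**Lemma 3.** *Such a solution is strictly convex and smooth in $\mathbb H$. Also $u(x,t)/|x|\to\infty$ as $|x|\to\infty$, uniformly for bounded $t$.*

*Proof.* Let $\ell$ support $u$ at $X\in\mathbb H$. Suppose $\{u=\ell\}$ contains a ray $X+\mathbb R_+\xi$. By convexity,
$$0\le(u-\ell)(Y+r\xi)\le(u-\ell)(Y)\qquad(Y\in\mathbb H,\ r>0).$$
So $u-\ell$ is bounded on the tubes $B_\varepsilon(X)+[r,2r]\xi$, uniformly in $r$. For large $r$ these tubes have volume at least $c'r$, and $t^\alpha\ge c'\min(1,r^\alpha)$ on them, with $c'>0$ independent of $r$. Since $\alpha>-2$, this contradicts (F1).

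Thus $\{u=\ell\}$ is compact. If it were not a single point, by (F2) it would have two extreme points in $\{t=0\}$. This is impossible because $u(\cdot,0)$ is strictly convex. Smoothness follows from (F3).

If $u(x_j,t_j)\le K|x_j|$ with $|x_j|\to\infty$, $t_j$ bounded and $x_j/|x_j|\to\xi$, convexity gives $u(r\xi,0)\le Kr$ for all $r>0$, which is false. ∎

Hence $v(p,t)=\max_x\,(p\cdot x-u(x,t))$ is continuous on $\overline{\mathbb H}$ and smooth in $\mathbb H$. It is convex in $p$ and concave in $t$. We use both $(x,t)$ and $(p,t)$ as coordinates, related by $p=D_xu$, $x=D_pv$. We have
$$
v_{tt}+t^\alpha\det D_p^2v=0,\qquad v(p,0)=\tfrac12p\cdot Ap .
$$
Let $\mathcal S$ be the class of all such $v$. Define
$$
M=D_p^2v=(D_x^2u)^{-1},\qquad F=-v_{tt},\qquad R=t^2FM^{-1},
$$
$$
y=v-\tfrac12p\cdot Ap,\qquad s=y-ty_t,\qquad P=M-A+\frac{D_ps\otimes D_ps}{t^2F}.
$$
Note that $s>0$ and $s_t=tF$.

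The Hessian metric of $u$ is $g=M_{ij}\,dp_i\,dp_j+F\,dt^2$. Gradients $\nabla$ and their lengths are taken with respect to $g$. Let $L=u^{ab}\partial_{ab}$ be the linearized operator. In the coordinates $(p,t)$,
$$
t^2F\,L\phi=t^2\phi_{tt}+R^{ij}\phi_{ij}. \tag{3}
$$
Indeed, both sides have the same principal part and annihilate $1$, $t$ and $x_i=v_i$. We also use
$$
\hat L\phi=t^{-1}L(t\phi)=L\phi+2\langle\nabla\log t,\nabla\phi\rangle .
$$

If $\xi(t)\in\mathbb R^m$ is affine in $t$, then $u^h=u(x+h\xi(t),t)$ is convex and has the same Hessian determinant as $u$. The arithmetic–geometric mean inequality, followed by two differentiations at $h=0$, gives
$$
Lu^h\ge n=Lu,\qquad L\big(\xi(t)\cdot M^{-1}\xi(t)\big)\ge0. \tag{4}
$$

**Normalization.** Call $v\in\mathcal S$ *normalized* if $v(0,1)=0$, $D_pv(0,1)=0$ and $M(0,1)=I$. Given $v\in\mathcal S$ and $(p_0,T)\in\mathbb H$, put
$$
M_0=M(p_0,T),\quad H=T^2F(p_0,T),\quad E=R(p_0,T)^{1/2},\quad \Theta(p,t)=(p_0+Ep,Tt).
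$$
For suitable affine functions $\ell_0,\ell_1$, the function
$$\tilde v=H^{-1}\big(v\circ\Theta-\ell_0(p)-t\ell_1(p)\big)$$
is a normalized element of $\mathcal S$. In terms of $u$, this is an affine change of variables, a multiplication by $H^{-1}$ and the addition of an affine function. We call $\tilde v$ the normalization of $v$ at $(p_0,T)$.

After composition with $\Theta$, each of $M,A,P$ is multiplied on both sides by $M_0^{-1/2}$, and $R$ is multiplied on both sides by $E^{-1}$. The functions $s$ and $t^2F$ are divided by $H$. The operator (3) is invariant.

**Lemma 4.** *There is a universal $r_0>0$ with the following properties. If $v$ is normalized, then on $\{|p|\le r_0,\ |t-1|\le r_0\}$ we have $\frac12I\le M\le2I$, and $v$, $s$ and their derivatives of each order are universally bounded. Also $D^2u\simeq I$ in a ball of universal radius about $(0,1)$. For every $v\in\mathcal S$, throughout $\mathbb H$,*
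$$
s\simeq t^2F,\qquad A\le CM,\qquad P\le CM,\qquad -CM\le tM_t\le CM. \tag{5}
$$

*Proof.* Let $v$ be normalized and $h=s(0,1)=u_t(0,1)>0$. The function $u-ht$ has its strict minimum $-h$ at $(0,1)$. So $D=\{u<ht\}$ is a bounded convex subset of $\mathbb H$, with $0\in\partial D$ and $u=ht$ on $\partial D$.

By John's lemma and triangular factorization, there is a linear map $\Gamma(x,t)=(Sx+tb,\mu t)$, $\mu>0$, such that $D'=\Gamma^{-1}D$ contains a unit ball and lies in $B_{2n}(0)\cap\mathbb H$. The function $w=h^{-1}(u-ht)\circ\Gamma$ vanishes on $\partial D'$ and has minimum $-1$ at $Y=\Gamma^{-1}(0,1)$. It solves
$$
\det D^2w=\lambda t^\alpha,\qquad \lambda=h^{-n}(\det S)^2\mu^\kappa .
$$
By (F1) on the concentric ball of radius $\frac12$, $\lambda\le C$.

Let $\beta=\min(\frac12,\frac\kappa n)$ and $\psi=t^\beta(|x|^2-K)$. Then
$$
\det D^2\psi=2^mt^{n\beta-2}\big[\beta(1-\beta)(K-|x|^2)-2\beta^2|x|^2\big].
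$$
For a large universal $K$, $\psi$ is convex and negative in $D'$, with $\det D^2\psi\ge t^\alpha$. Comparison gives $w\ge-K\lambda^{1/n}t^\beta$. Hence $\lambda\simeq1$, and $t\simeq1$ on $\{w<-\frac12\}$.

This set contains a ball of radius $\frac12$, so (F3) applies to it. Thus $D^2w\simeq I$, with bounds on all derivatives, in a ball of universal radius about $Y$. From $Y_n=1/\mu$ we get $\mu\simeq1$. From $S^TS/h=D_x^2w(Y)\simeq I$ and $\lambda\simeq1$ we get $h\simeq1$. Finally, $\Gamma Y=(0,1)$ bounds $b$. So $\Gamma$ and $\Gamma^{-1}$ are bounded, and the estimates pass to $u$. They pass to $v$ by the inverse function theorem.

By invariance, $h\simeq1$ means that $s\simeq t^2F$ everywhere for every $v\in\mathcal S$. So for normalized $v$ the function $\frac12p\cdot Ap=v-tv_t-s$ is bounded on $|p|\le r_0$. This gives $A\le CI$ and the bounds on $s$. The rest of (5) now holds at $(0,1)$ for normalized $v$, hence always. ∎

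By (5), $ts_t\simeq s$. Therefore $(p,t)\mapsto(p,s)$ is a diffeomorphism of $\mathbb H$. For normalized $v$, concavity in $t$ and (5) give
$$
|y|\le C,\qquad M\le Ct^{-C}I,\qquad ct^{C}\le s\le Ct^{c}\qquad\text{in }\mathcal C:=\overline B_{r_0}\times(0,1]. \tag{6}
$$

## 3. A boundary lemma

For a function $\phi(p,t)$, let $\lambda_\phi$ be the positive part of the largest eigenvalue of $D_p^2\phi$.

**Lemma 5.** *Let $0<\delta\le\frac12$, $0<t_1\le1$ and $\varepsilon,l\ge0$. Let $\phi\in C^2(\overline B_r\times(0,t_1])$ satisfy $\phi\le Kt^{-l}$ and $\limsup_{t\to0}\sup_p\phi\le0$. Suppose that wherever $\phi>0$,*
$$
-t^2\phi_{tt}\le Kt^{2\delta}(\varepsilon+\phi)(1+\lambda_\phi/\phi)^m. \tag{7}
$$
*Then $\phi(0,t)\le C(t+\varepsilon t^\delta)$, where $C=C(m,\delta,l,K,r,t_1)$.*

*Proof.* For $\mu>0$ put
$$\eta=1-|p|^2/r^2,\qquad j=2m(l+1)/\delta,\qquad \psi=2t-t^{1+\delta}+\varepsilon t^\delta+\mu(1+t^\delta).$$
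Then $\psi\ge t$ and $-t^2\psi''\ge ct^\delta(\psi+\varepsilon)$. It suffices to bound $\Lambda=\sup\eta^j\phi/\psi$ independently of $\mu$.

If $\Lambda>0$, it is attained at a point with $\eta>0$ and $t>0$. If $t=t_1$ or $\phi\le\psi$ there, we are done. Otherwise $\Lambda\psi\eta^{-j}$ touches $\phi$ from above at an interior point. There $\lambda_\phi\le C\phi\eta^{-2}$ and
$$
-t^2\phi_{tt}\ge-\frac\phi\psi\,t^2\psi''\ge ct^\delta(\phi+\varepsilon).
$$
Now (7) gives $\eta^{2m}\le Ct^\delta$. Hence $\Lambda\le Ct^{l+1}\cdot Kt^{-l}/t\le C$. ∎

By (3), condition (7) holds with $\varepsilon=0$ whenever $L\phi\ge0$ and $R\le Ct^{2\delta}I$.

## 4. The lower bound

**Proposition 6.** *There is a universal $\delta\in(0,\frac12]$ such that for $v\in\mathcal S$ and $0<t\le T$,*
$$
M(p,t)\ge c\,\frac tT\,M(p,T),\qquad R(p,t)\le C\Big(\frac tT\Big)^{2\delta}R(p,T). \tag{8}
$$
*In particular, $R\le Ct^{2\delta}I$ in $\mathcal C$ if $v$ is normalized.*

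*Proof.* Let $v$ be normalized, and let $\varepsilon\in(0,C]$ be the least eigenvalue of $A$.

*Step 1: a height bound.* In $\mathcal C$,
$$
-t^2y_{tt}\le t^\kappa\det(A+\lambda_yI)\le Ct^\kappa(\varepsilon+\lambda_y)(1+\lambda_y)^{m-1}.
$$
Since $y\le C$, this implies (7) with exponent $\delta_0=\frac12\min(\kappa,1)$. Therefore
$$
0\le v(0,t)\le C_1(t+\varepsilon t^{\delta_0})\qquad(0<t\le1). \tag{9}
$$

*Step 2: a differential inequality.* Fix a unit vector $e\in\mathbb R^m$ and put $w=\log(tu_{ee})$. We claim that
$$
\hat Lw\ge\tfrac1m|\nabla w|^2. \tag{10}
$$
Work at a point in the $(x,t)$ coordinates, with a constant $g$-orthonormal frame whose first vector is parallel to $(e,0)$. Let $Y_{ab}=u_{1ab}$ in this frame. Differentiating the equation in the direction $e$ gives $\operatorname{tr}Y=0$ and $Lu_{ee}=u_{ee}|Y|^2$. The vector $q=\nabla\log u_{ee}$ has components $q_a=Y_{1a}$. Since $\operatorname{tr}Y=0$,
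$$
L\log u_{ee}=|Y|^2-|q|^2\ge\tfrac1mq_1^2+\sum_{a>1}q_a^2 .
$$
The vector $\omega=\nabla\log t$ has $\omega_1=0$, and $L\log t=-|\omega|^2$. Hence
$$
\hat Lw\ge\tfrac1mq_1^2+\sum_{a>1}q_a^2-|\omega|^2+2\langle\omega,q+\omega\rangle
=\tfrac1mq_1^2+\sum_{a>1}(q_a+\omega_a)^2,
$$
which proves (10).

*Step 3: a Pogorelov-type estimate.* On $\{0<t\le1\}$ use the cutoff
$$
\eta=c_0-\frac{x\cdot p+2C_1\varepsilon}{t},\qquad c_0=r_0^2/8.
$$
Convexity in $p$, concavity in $t$ and (9) give
$$x\cdot p\ge v(p,t)-v(0,t)\ge tv(p,1)-C_1(t+\varepsilon).$$
Thus $\eta\le c_0+C_1-v(p,1)-C_1\varepsilon/t$. By Lemma 4, $v(p,1)\ge\frac14\min(|p|^2,r_0|p|)$. So $\{\eta\ge0\}$ is a compact subset of $\mathbb H$ on which $|p|\le C$ and $\eta\le C$. On its part in $\{t=1\}$ we have $v(p,1)\le x\cdot p\le c_0$, so $|p|\le r_0$ and $u_{ee}\le2$.

Write $p_e=p\cdot e$. From (3),
$$L(x\cdot p)=2m,\qquad \hat L\eta=-2m/t,\qquad \hat L(p_e^2)=2|\nabla p_e|^2=2u_{ee}.$$
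Consider the maximum of $Z=w+2m\log\eta+\mu p_e^2$ on $\{\eta>0\}$, where $\mu>0$ is small. If it occurs at $t=1$, then $Z\le C$. Otherwise $\nabla Z=0$ there, so
$$\tfrac1m|\nabla w|^2\ge2m|\nabla\log\eta|^2-4\mu^2p_e^2u_{ee}.$$
By (10),
$$
0\ge\hat LZ\ge(2\mu-4\mu^2p_e^2)\,u_{ee}-\frac{4m^2}{t\eta}.
$$
For a small universal $\mu$ we get $\eta tu_{ee}\le C$, and again $Z\le C$.

On the axis $p=0$ we have $\eta\ge c_0/2$ when $t\ge4C_1\varepsilon/c_0$, so $tu_{ee}\le C$ there. Also $u_{ee}\le C/\varepsilon$ everywhere, by (5). Together,
$$
M(0,t)\ge c(t+\varepsilon)I\qquad(0<t\le1). \tag{11}
$$
By invariance this gives the first inequality in (8).

*Step 4: decay of $R$.* Let $\varphi(t)=v(0,t)$, so that $s(0,t)=-t^2(\varphi/t)'$ and $\varphi(0)=\varphi(1)=0$. By (5), (11), integration by parts and (9),
$$
\int_0^1|R(0,t)|\frac{dt}t\le C\int_0^1\frac{s(0,t)}{t(t+\varepsilon)}\,dt
=C\int_0^1\frac{\varphi(t)}t\,\frac{\varepsilon\,dt}{(t+\varepsilon)^2}\le C .
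$$
Now take any $v\in\mathcal S$, $p$ and $e\neq0$. Put $r(t)=e\cdot R(p,t)e$ and $J(T)=\int_0^Tr\,dt/t$. By invariance $J\le Cr$. By (5), $r(t)\simeq r(T)$ on $[T/2,T]$, so $J\ge cr$. Since $tJ'=r$, the function $t^{-2\delta}J$ is nondecreasing for a small universal $\delta$. This proves the second inequality. ∎

## 5. The upper bound

**Proposition 7.** *For $v\in\mathcal S$ and $0<t\le T$,*
$$
0\le M(p,t)-A\le P(p,t)\le C\,\frac tT\,M(p,T). \tag{12}
$$
*Moreover $L(e\cdot Pe)\ge0$ for every $e\in\mathbb R^m$.*

*Proof. Step 1: $M\ge A$.* Fix $\xi\in\mathbb R^m$ and put
$$\phi=u(x+\xi,t)+u(x-\xi,t)-2u(x,t)-\xi\cdot A^{-1}\xi.$$
By (4) and (5), $L\phi\ge0$ and $\phi$ is bounded above. Since $x=D_pv$ stays bounded on bounded sets, $\phi\to0$ as $t\to0$, locally uniformly in $p$. Apply Lemma 5 after normalizing at $(p,T)$. It gives $\phi(p,t)\le C't/T$ with $C'$ independent of $T$. Letting $T\to\infty$ gives $\phi\le0$. Hence $D^2_xu\le A^{-1}$, that is, $M\ge A$.

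*Step 2: a concave equation.* Regard $\Psi=v_t$ as a function of $(p,s)$. From $s=y-t\Psi$ we get $ds=D_py\cdot dp-t\,d\Psi$. Thus
$$\Psi_s=-1/t,\qquad D_p\Psi=D_py/t.$$
Derivatives of $y$ and $s$ are still taken in the variables $(p,t)$. Using $D_ps=D_py-tD_py_t$, the Hessian of $\Psi$, as a quadratic form, is
$$
D^2\Psi=dp\cdot d\Big(\frac{D_py}t\Big)-ds\,d\Big(\frac1t\Big)=\frac1t\Big((M-A)_{ij}\,dp_i\,dp_j+F\,dt^2\Big).
$$
Let $\hat A=\operatorname{diag}(A,0)$. Since $dt=(ds-D_ps\cdot dp)/(tF)$, we obtain
$$
D_p^2\Psi=P/t,\qquad D^2\Psi-\Psi_s\hat A=g/t>0 .
$$
In the coordinates $(p,s)$, the determinant of $g/t$ is $t^{-n}F\det M/(tF)^2=t^{-n-\kappa}$. Therefore
$$
\mathcal F[\Psi]:=\det(D^2\Psi-\Psi_s\hat A)^{1/n}-(-\Psi_s)^{1+\kappa/n}=0 .
$$
Since $\kappa>0$, $\mathcal F$ is jointly concave in $(D^2\Psi,\Psi_s)$ on the convex set where $D^2\Psi-\Psi_s\hat A>0$ and $\Psi_s<0$.

The principal part of the linearization of $\mathcal F$ at $\Psi$ is a positive multiple of $g^{-1}$. The linearization annihilates $1$ and the $p_i$. By translation invariance in $s$, it also annihilates $\Psi_s=-1/t$. The operator $\hat L$ has the same properties, and $(p,1/t)$ is a coordinate system. So the linearization is a positive multiple of $\hat L$.

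Translates of $\Psi$ solve the same equation. By concavity, for $h,\mu>0$ the function
$$
\phi=\frac t{h^2}\Big(\Psi(p+he,s+\mu)+\Psi(p-he,s+\mu)-2\Psi(p,s)\Big)
$$
satisfies $L\phi\ge0$. Letting $\mu\to0$ and then $h\to0$ gives $L(e\cdot Pe)\ge0$.

*Step 3: the estimate.* Let $v$ be normalized, $|e|=1$ and $h\le r_0/2$. By (6) there is a universal $t_1$ such that $s\le\min_{|q|\le r_0}s(q,1)$ on $\mathcal C'=\overline B_{r_0/2}\times(0,t_1]$.

Take $(p,t)\in\mathcal C'$ and $|\tau|\le h$. The point with $(p,s)$-coordinates $(p+\tau e,s(p,t))$ then lies in $\mathcal C$. By (6), its height $t'$ is at least $ct^C$. By (5) and (6), $\Psi_{ee}\le Ct^{-C}$ at that point. Since $\Psi_s<0$, it follows that $\phi\le Ct^{-C}$ in $\mathcal C'$, uniformly in $h$ and $\mu$.

For fixed $h$ and $\mu$, the terms $\Psi(p\pm he,s+\mu)$ are bounded in $\mathcal C'$, and $t\Psi=y-s\to0$ uniformly as $t\to0$. So $\phi\to0$ uniformly as $t\to0$.

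Lemma 5 and Proposition 6 now give $\phi(0,t)\le Ct$. Letting $\mu\to0$ and then $h\to0$, we get $P(0,t)\le CtI$ for $t\le t_1$. For $t_1\le t\le1$ this follows from (5) and (6). Invariance gives (12). ∎

## 6. Proof of Theorem 1

Let $u$ solve (1), so $A=I$. Constants may now depend on $u$.

Put $E_T=R(0,T)^{1/2}$. By (8), the least eigenvalue of $E_T$ tends to infinity as $T\to\infty$. So, by Lemma 4, for each fixed $p$ and all large $T$,
$$\tfrac12M(0,T)\le M(p,T)\le2M(0,T).$$
By (8), $M(0,T)/T$ is bounded for $T\ge1$. Choose $T_j\to\infty$ with $M(0,T_j)/T_j\to B\ge0$. Passing to the limit in (8) and (12) gives, throughout $\mathbb H$,
$$
M\ge ctB,\qquad 0\le M-I\le P\le CtB. \tag{13}
$$
Hence $M\simeq I+tB$. Also $M$ is the identity on $\ker B$ and preserves $W=\operatorname{ran}B$. It remains to determine $M$ on $W$.

Let $v_j$ be the normalization of $v$ at $(0,T_j)$, with associated $\Theta_j,M_j,R_j,s_j,P_j$. By (13),
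$$c\min(1,t)I\le M_j\le C\max(1,t)I.$$
Applying Lemma 4 at each point and passing to a subsequence, we may assume that $M_j,R_j,s_j,P_j$ converge in $C^\infty_{\rm loc}(\mathbb H)$. The limit $R_\infty$ is positive definite.

**Lemma 8.** *Suppose $\phi$ is smooth and bounded above in $\mathbb H$, $\hat L\phi\ge0$, and $\phi\circ\Theta_j$ converges in $C^2_{\rm loc}(\mathbb H)$. Then the limit is the constant $\sup\phi$.*

*Proof.* The functions $w_j=\sup\phi-\phi\circ\Theta_j\ge0$ are supersolutions of
$$\mathcal L_j=t^2\partial_{tt}+2t\partial_t+R_j^{ab}\partial_{p_ap_b}.$$
Suppose their limit is not identically zero. Then it is positive everywhere, by the strong maximum principle.

By Proposition 6, $\psi=\frac12r_0^2-|p|^2+Kt^{2\delta}$ satisfies $\mathcal L_j\psi\ge0$ in $\mathcal C$ for a universal $K$. Fix $t_2\le1$ with $Kt_2^{2\delta}\le r_0^2/2$. Then $\psi\le0$ on the lateral boundary of $B_{r_0}\times(0,t_2]$. There is $\theta>0$ such that $w_j\ge\theta\psi$ on the top of this cylinder for all large $j$.

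The function $t(w_j-\theta\psi)$ is a supersolution of (3) for $v_j$, and its lower limit at $t=0$ is nonnegative. By the minimum principle,
$$w_j\ge\theta\psi\ge\theta r_0^2/4\qquad\text{on }B_{r_0/2}\times(0,t_2].$$
Every point of $\mathbb H$ lies in the $\Theta_j$-image of this set for large $j$. So $\sup\phi-\phi\ge\theta r_0^2/4$ everywhere, which is absurd. ∎

We apply the lemma three times, with $e\in W$. On $W$ we have $(M(0,T_j)/T_j)^{\pm1/2}\to B^{\pm1/2}$. Hence the restrictions to $W$ of $(M/t)\circ\Theta_j$, of its inverse, and of $(P/t)\circ\Theta_j$ converge smoothly.

**First,** let $\phi=t\,e\cdot M^{-1}e$. It is bounded by (13), and $\hat L\phi\ge0$ by (4) with $\xi=te$. So its limit is constant, equal to its value $e\cdot B^{-1}e$ at $(0,1)$. By polarization,
$$
(M/t)\circ\Theta_j\to B\ \text{ on }W,\qquad M_\infty=tI_W\oplus I_{\ker B}. \tag{14}
$$
With $k=\dim W$, it follows that $\partial_ts_\infty=t^{\kappa+k-1}$. By (5), $s_\infty\to0$ as $t\to0$. So $s_\infty$ does not depend on $p$. The boundary matrix of $v_j$ is $M(0,T_j)^{-1}$, which tends to $0$ on $W$. Therefore
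$$
(e\cdot Pe/t)\circ\Theta_j\to e\cdot Be. \tag{15}
$$

**Second,** let $\phi=e\cdot Pe/t$. It is bounded by (13), and $\hat L\phi\ge0$ by Proposition 7. By (15) and Lemma 8, $\phi\le e\cdot Be$. Hence
$$M\le I+tB.$$

**Third,** let $\xi(t)=(I+tB)e$ and $\phi=(\xi\cdot M^{-1}\xi-|e|^2)/t$. By (4), $\hat L\phi\ge0$. It is bounded above: use $M\ge I$ for $t\le1$ and $M\ge ctB$ for $t\ge1$. By (14), $\phi\circ\Theta_j\to e\cdot Be$. Lemma 8 gives
$$\xi\cdot M^{-1}\xi\le|e|^2+t\,e\cdot Be=\xi\cdot(I+tB)^{-1}\xi.$$
Hence
$$M\ge I+tB.$$

We conclude that $D_p^2v=I+tB$. Then $v_{tt}=-\gamma_B''$, and the boundary condition yields
$$
v=\tfrac12p\cdot(I+tB)p+t\,b\cdot p-ct-\gamma_B(t) \tag{16}
$$
for some $b$ and $c$. This is the partial Legendre transform of $U_{B,b,c}$. Conversely, (16) is concave in $t$ and solves the transformed equation. So $U_{B,b,c}=\sup_p(p\cdot x-v)$ is convex and solves (1). ∎

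**Remark 9.** There is no solution if $\alpha\le-2$. Let $\gamma''=(t+\varepsilon)^\alpha$ with $\gamma(0)=\gamma(1)=0$, and let $\Lambda^n=-\min_{[0,1]}\gamma$. Then $\Lambda\to\infty$ as $\varepsilon\to0$. On $Q=\overline B_2\times[0,1]$, comparison would give
$$u\le\max_Qu+\tfrac\Lambda2|x|^2+\Lambda^{-m}\gamma(t).$$
Thus $\operatorname{osc}_Qu\ge\Lambda$ for every $\varepsilon$, which is impossible.

## 7. Proof of Theorem 2

Now $\alpha=0$, and constants may depend on $u$. Write $X=(x,t)$ and $\Omega_r=\{X\in\mathbb H:|X|<r\}$. Assume the equation holds outside $\overline\Omega_{r_1}$. We use the bounded convex function
$$\chi(t)=\Lambda(T_0-t)_+^2\qquad(t\ge0),$$
with first $T_0$ and then $\Lambda$ chosen large. Barriers depending only on $t$ also appear in [JLL].

### Step 1. The function $U$

For large $r$, use (F4) to solve $\det D^2u_r=1$ in $\Omega_r$ with $u_r=u$ on $\partial\Omega_r$. We claim that $|u_r-u|\le C$ uniformly in $r$.

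*Upper bound.* Choose $q=K(|X|^2-4r_1^2)$ with $K$ so large that $q<u$ on $\overline\Omega_{r_1}$ and $q>u$ where $|X|=3r_1$. Let $Z=\{q\le u\}\cap\overline\Omega_{3r_1}$. Let $u^+$ equal $q$ on $Z$ and $u$ elsewhere.

By comparison in $\Omega_r\setminus Z$, the maximum of $u_r+\chi-u^+$ is attained on $\partial\Omega_r\cup Z$. A maximum point in $Z\cap\Omega_r$ would be a local maximum of $u_r+\chi-q$. But this function is strictly convex in $t$ there if $T_0>3r_1$ and $\Lambda>K$. So the maximum is attained on $\partial\Omega_r$, and $u_r\le u+C$.

*Lower bound.* The superlinearity in Lemma 3 did not use the equation. So the partial Legendre transform $v$ of $u$ is continuous, and it is concave in $t$. Hence $v\le C_2(1+t)$ for $|p|\le2$, which gives $u\ge2|x|-C_2(1+t)$.

This time take $q=K+\sqrt{1+|x|^2}-(C_2+1)t$ with $K$ large. Then $Z=\{q\ge u\}$ is compact and contains $\overline\Omega_{r_1}$. The maximum of $\max(u,q)+\chi-u_r$ is attained on $\partial\Omega_r\cup Z$. At a maximum point in $Z\cap\Omega_r$, a vertical translate of $q+\chi$ would touch $u_r$ from below. But $\det D^2(q+\chi)>1$ on $Z$ for large $T_0$ and $\Lambda$. So $u_r\ge u-C$.

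*Passage to the limit.* A subsequence of $u_r$ converges locally uniformly in $\mathbb H$ to a solution $U$ of $\det D^2U=1$ with $|u-U|\le C$. We check its boundary values. By convexity, for $t\le1$,
$$u_r(x,t)\le\tfrac12(1-t)|x|^2+t\,u_r(x,1).$$
For each $x_0$, comparison on $\{|x-x_0|\le r_2,\ 0\le t\le1\}$ gives
$$
u_r\ge\tfrac12|x|^2-\tfrac14|x-x_0|^2+2^{m-1}t^2-K't .
$$
Here we take $r_2^2/4>\sup_r\|u_r-u\|_\infty$, and then $K'$ large independently of $r$. So $U$ is continuous up to $t=0$ and solves (1).

By Theorem 1, $U=U_{B,b,c}$. Distinct members of this family have unbounded difference, by (16), so $U$ is unique.

Let $V$ be the transform (16) of $U$, and put $z=v-V$. Then $z$ is bounded and continuous, and $z(p,0)=0$.

### Step 2. The equation for $z$

As in Lemma 3, contact sets of $u$ are compact. Consider one that meets $\mathbb H$ and is not a single point. By (F2), all its extreme points lie in $\overline\Omega_{r_1}$, except possibly $(p,0)$, where $p$ is the horizontal slope of the supporting plane. In particular the set meets $\overline\Omega_{r_1}$, so $|p|\le C$.

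Thus all such sets lie in a fixed bounded region, outside which $u$ is smooth in $\mathbb H$. Consequently there is $T_1$ such that $v$ is smooth in $\mathbb H\setminus\{|p|\le T_1/2,\ t\le T_1/2\}$. In that region
$$
z_{tt}+a^{ij}z_{ij}=0,\qquad a=\int_0^1\operatorname{cof}D_p^2(V+\theta z)\,d\theta,\qquad \partial_{p_i}a^{ij}=0. \tag{17}
$$

For $V$, the normalization at $(p_0,T)$ has $H=T^2\det(I+TB)$ and $E_T^2=H(I+TB)^{-1}$. For $T\ge1$, $E_T\simeq T^{(k+1)/2}$ on $\operatorname{ran}B$ and $E_T\simeq T^{(k+2)/2}$ on $\ker B$. Hence
$$\det E_T\simeq T^d,\qquad d=n-1+k(n-2)/2.$$

### Step 3. From decay in $t$ to decay in $\rho$

We claim that for $l\ge0$,
$$
|z|\le Ct^{-l}\ \text{ in }\mathbb H\quad\Longrightarrow\quad|z|\le Ct\rho^{-l-1}\ \text{ for large }\rho. \tag{18}
$$
Fix $(p_0,t_0)$ with $\rho=\rho(p_0,t_0)$ large. Put $T=\theta\rho$ with $\theta>0$ small and fixed. The case $t_0\ge T$ is trivial. If $t_0<T$, the ellipsoid $p_0+E_T\overline B_1$ misses $\{|p|\le T_1\}$.

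Apply to both $V$ and $v$ the transformation that normalizes $V$ at $(p_0,T)$. On $\overline B_1\times(0,1]$ we have $0<D_p^2\tilde V\le I$, $D_p^2\tilde v>0$ and $|\tilde v-\tilde V|\le C/H\le1$. Subtracting the two equations shows that $\phi=\pm(\tilde v-\tilde V)$ satisfies
$$
-\phi_{tt}\le C\lambda_\phi(1+\lambda_\phi)^{m-1}\le C\phi\,(1+\lambda_\phi/\phi)^m\qquad\text{where }\phi>0 .
$$
The inequality between the outer terms is homogeneous in $\phi$. So it also holds for $\pm T^lz\circ\Theta$, which is at most $Ct^{-l}$. Lemma 5 with $\varepsilon=0$ gives $|z(p_0,t_0)|\le CT^{-l}t_0/T$. This proves (18).

### Step 4. An integral bound

Let $\varepsilon>0$ and $\phi=(\pm z-\varepsilon t)_+$. By (18) with $l=0$, $\phi$ has bounded support. It is a weak subsolution of (17). So, for smooth $\zeta(p)\ge0$,
$$
\frac{d^2}{dt^2}\int\zeta\phi\,dp\ge-\int\phi\,a^{ij}\zeta_{ij}\,dp \tag{19}
$$
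in distributions, on any $t$-interval over which (17) holds on the support of $\zeta$.

Taking $\zeta=1$, we see that $N(t)=\int\phi\,dp$ is convex for $t\ge T_1$. It vanishes for large $t$, so it is nonincreasing on $[T_1,\infty)$.

Next take $\zeta=0$ on $B_{T_1}$ and $\zeta=1$ outside $B_{2T_1}$, and put $J(t)=\int\zeta\phi\,dp$. Then $|N-J|\le C$ and $J(0)=0$. For convex $w(p)$ we have $\operatorname{tr}\operatorname{cof}D^2w\le\det(I+D^2w)$, and the integral of the latter over a bounded set is controlled by the Lipschitz constant of $w$. So (19) gives $J''\ge-C$ on $(0,2T_1)$. Therefore
$$
2J(T_1)\le J(2T_1)+C\le N(2T_1)+C\le N(T_1)+C\le J(T_1)+C .
$$
These constants do not depend on $\varepsilon$. Letting $\varepsilon\to0$,
$$
\int|z(p,t)|\,dp\le C\qquad(t\ge T_1). \tag{20}
$$

### Step 5. Proof of (a)

Normalize $V$ at $(p_0,T)$ with $T$ large, and transform $u$ and $v$ in the same way. By Lemma 4, $D^2\tilde U\simeq I$ in a fixed ball about $(0,1)$. Also $|\tilde u-\tilde U|\le C/H\to0$.

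Apply (F3) to the set where $\tilde u$ lies below the tangent plane of $\tilde U$ at $(0,1)$, raised by a small fixed constant. This gives $D^2\tilde u\simeq I$ in a fixed smaller ball, and $D_x\tilde u(0,1)\to0$. So $D_p^2\tilde v\simeq I$ in a fixed neighbourhood of $(0,1)$, uniformly in $p_0$.

The rescaled equation (17) is thus uniformly elliptic there. The local maximum principle [GT, Theorem 9.20] bounds $|z(p_0,T)|$ by a constant times the average of $|z\circ\Theta|$ over this neighbourhood. By (20),
$$|z(p_0,T)|\le C/\det E_T\le CT^{-d}.$$
For bounded $T$ this bound is trivial. By (18), $|z|\le Ct\rho^{-d-1}$ for large $\rho$.

Finally, given $(x,t)$, let $p=D_xU=(I+tB)^{-1}(x-tb)$, and let $q$ be a subgradient of $u(\cdot,t)$ at $x$. The definition of the Legendre transform gives
$$
-z(p,t)\le(u-U)(x,t)=-z(q,t)-\tfrac12(q-p)\cdot(I+tB)(q-p). \tag{21}
$$
So $|q-p|\le C$, and $\rho(q,t)\simeq\rho(p,t)$ near infinity. This proves (2).

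### Step 6. Proof of (b)

Uniqueness follows from (2) and comparison. For existence, solve $\det D^2u_r=f$ in $\Omega_r$ with $u_r=U$ on $\partial\Omega_r$. Take $T_0$ with $f=1$ for $t\ge T_0-1$. For $t<T_0$,
$$\det D^2(U\pm\chi)=1\pm2\Lambda/\det(I+tB).$$

For large $\Lambda$, the function $U+\chi$ is therefore a subsolution. Also $U-\chi$ cannot touch a convex function from above in $\{0<t<T_0\}$. Using comparison in $\{t>T_0-1\}$, we see that $u_r+\chi-U$ has its maximum on $\partial\Omega_r$. Hence
$$|u_r-U|\le\chi(0)-\chi(t)\le C\min(t,1).$$
A subsequence converges to the required solution.

### Step 7. Proof of (c)

By comparison, $u\le U$. By the arithmetic–geometric mean inequality, $U^{ab}(u-U)_{ab}\ge0$ in the viscosity sense. Since $u\not\equiv U$, the strong maximum principle gives $u<U$, and so $z>0$, in $\mathbb H$.

By Step 5, the matrix $a$ is bounded in $p$, locally uniformly for large $t$. Integrate (17) against cutoffs $\zeta(p/r)$, use (20), and let $r\to\infty$. This shows that $\int z\,dp$ is affine for large $t$. It is bounded and positive, so it is a positive constant.

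By scaling, $\int t\rho^{-d-1}dp$ is finite and independent of $t$. If (2) held with $o$, then (21) would give $z=o(t\rho^{-d-1})$, and hence $\int z\,dp\to0$ as $t\to\infty$. This is a contradiction. ∎

## References

[C] L. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990), 129–134.

[CL] L. Caffarelli, Y. Y. Li, *An extension to a theorem of Jörgens, Calabi, and Pogorelov*, Comm. Pure Appl. Math. 56 (2003), 549–583.

[F] A. Figalli, *The Monge–Ampère Equation and Its Applications*, EMS, 2017.

[G] C. Gutiérrez, *The Monge–Ampère Equation*, 2nd ed., Birkhäuser, 2016.

[GT] D. Gilbarg, N. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[H] D. Hartenstine, *The Dirichlet problem for the Monge–Ampère equation in convex (but not strictly convex) domains*, Electron. J. Differential Equations 2006, No. 138.

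[JLL] X. Jia, D. Li, Z. Li, *Asymptotic behavior at infinity of solutions of Monge–Ampère equations in half spaces*, arXiv:1808.02643.

[LLMZ] J. Li, Y. Liu, X.-N. Ma, D. Zhang, *Quadratic splitting for a weighted Monge–Ampère equation on $(0,\infty)^l\times\mathbb R^m$*, arXiv:2611.24760.

[S1] O. Savin, *The obstacle problem for Monge Ampere equation*, Calc. Var. Partial Differential Equations 22 (2005), 303–320.

[S2] O. Savin, *Pointwise $C^{2,\alpha}$ estimates at the boundary for the Monge–Ampère equation*, J. Amer. Math. Soc. 26 (2013), 63–99.

[S3] O. Savin, *A localization theorem and boundary regularity for a class of degenerate Monge–Ampère equations*, J. Differential Equations 256 (2014), 327–388.

[SZ] O. Savin, Q. Zhang, *Boundary regularity for Monge–Ampère equations with unbounded right hand side*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 20 (2020), 1581–1619.

[WZ] L. Wang, B. Zhou, *Liouville theorems for a class of degenerate or singular Monge–Ampère equations*, arXiv:2304.12060.
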